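\documentclass[12pt,leqno,twoside]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\newtheorem{example}[theorem]{\sc Example}

\newcommand{\reg}{{\rm{reg}}}
\newcommand{\sing}{{\rm{sing}}}
\newcommand{\Eu}{{\rm{Eu}}}
\newcommand{\GSV}{{\rm{GSV}}}
\newcommand{\obs}{\mathop{\rm{obs}}\nolimits}
\newcommand{\rank}{\mathop{\rm{rank}}\nolimits}
\newcommand{\grad}{\mathop{\rm{grad}}\nolimits}
\newcommand{\re}{\mathop{\rm{Re}}\nolimits}
\renewcommand{\d}{{\rm{d}}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bZ}{{\mathbb Z}}

\begin{document}

\title[Euler obstruction and Morse points]
{Euler obstruction and Morse points: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
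Seade, Tib\u ar and Verjovsky showed that the local Euler obstruction of a
function counts, up to sign, the Morse points of a Morsification on the regular
part of the space. We prove this with one explicit section of the Nash bundle
and a straight-line homotopy. We also recover their comparisons with Milnor
numbers without the bouquet theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a holomorphic function with an isolated critical point on a smooth
germ of dimension $d$. By Milnor's work \cite{Mi}, one and the same integer is:
\begin{enumerate}
\item[(a)] the rank of the reduced homology of the Milnor fiber;
\item[(b)] the number of critical points of a nearby Morse function;
\item[(c)] $(-1)^d$ times the index of the conjugate gradient of $f$.
\end{enumerate}
On a singular germ $(X,x_0)$, the index in (c) is replaced by the local Euler
obstruction $\Eu_f(X,x_0)$ of Brasselet, Massey, Parameswaran and Seade
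\cite{BMPS}. The main result of Seade, Tib\u ar and Verjovsky
\cite[Proposition 2.3]{STV} is that (b) and (c) still agree, provided one counts
only the Morse points on $X_\reg$. We give a short proof of this theorem.

The original proof constructs a stratified gradient field for the Morsification
and compares it with that of $f$. It then splits the obstruction into local
Euler obstructions and evaluates these by a separate lemma
\cite[Lemma 4.1]{STV2}. A second route, that of Ebeling and Gusein-Zade
\cite{EG1,EG2} and of Zach \cite{Za}, uses $1$-forms and the law of conservation
of number on the dual Nash bundle. To return to $\Eu_f$, it needs in addition the
comparison between the obstructions of the form and of the vector field
\cite[\S 3]{EG1}. A third route goes through vanishing cycles and index theorems
\cite[Corollary 5.4]{BMPS}.

The idea here is that, for a Morsification $G$, the convex condition
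$\re \d G>0$ does all the work. We project the conjugate gradient of $G$ onto the
Nash bundle over the whole ball. On the boundary, the resulting section and the
\emph{undeformed} field defining $\Eu_f$ both satisfy the condition, so a segment
joins them. Inside, the section vanishes exactly at the Morse points on $X_\reg$.
No stratified field is built for $G$, no local Euler obstruction is evaluated at
a singular point, and no comparison with a dual obstruction is needed.

The ingredients have predecessors. The projection is used near a single Morse
point in the proof of \cite[Lemma 4.1]{STV2}, and it is the metric dual of the
section used in \cite{EG1}. The positivity of $\d F$ on the conjugate gradient is
the point of \cite[Lemma 2.2]{BMPS}. Our contribution is to combine them so that
the intermediate steps disappear.

The proof is in \S\ref{s:euler}. In \S\ref{s:milnor} we derive the relations with
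Milnor numbers that \cite{STV} obtains from the bouquet theorem \cite{Ti}.

\section{Euler obstruction and Morse points}\label{s:euler}

Let $(X,x_0)\subset(\bC^N,x_0)$ be a reduced analytic germ of pure dimension
$d\ge1$, with a complex analytic Whitney stratification. A point of a stratum $W$
is \emph{critical} for a function if it is critical for the restriction to $W$.
Let $f\colon(X,x_0)\to(\bC,0)$ be holomorphic with an isolated singularity, that
is, with no critical point near $x_0$ except possibly $x_0$. Fix a holomorphic
extension $F$ of $f$ and a small closed ball $B$ centered at $x_0$, with boundary
$S$.

\begin{definition}[see \cite{GM}]\label{d:morse}
A function $G$, holomorphic near $B$, is \emph{stratified Morse} if at each
critical point $x\in X\cap B$, lying on a stratum $W$:
\begin{enumerate}
\item[(i)] the Hessian of $G_{|W}$ is nondegenerate (no condition if $\dim W=0$);
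\item[(ii)] $\d G_x$ vanishes on no limit at $x$ of tangent spaces to a stratum
other than $W$.
\end{enumerate}
A \emph{Morsification} of $f$ is a stratified Morse function which is
sufficiently $C^1$-close to $F$ on $B$.
\end{definition}

In particular, the members $f_\lambda$, for small $\lambda\neq0$, of a generic
deformation in the sense of \cite{STV} are Morsifications.

We recall the definition of $\Eu_f$ from \cite[\S 2]{BMPS}. The Nash blow-up
$\nu\colon\widetilde X\to X$ consists of the pairs $(x,T)$, where $T$ is a limit
at $x$ of tangent spaces to $X_\reg$. The Nash bundle $\widetilde T$ has fiber
$T$ at $(x,T)$, and over $X_\reg$ it is the tangent bundle. Whitney's condition
(a) says that $T$ contains the tangent space at $x$ to the stratum of $x$. So a
continuous stratified vector field is also a section of $\widetilde T$. Put
\[ Y=\nu^{-1}(X\cap B),\qquad \partial Y=\nu^{-1}(X\cap S). \]
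For a nowhere zero section $s$ of $\widetilde T$ over $\partial Y$, let $\obs(s)$
be the obstruction to extending it without zeros over $Y$, evaluated on the
fundamental class of $(Y,\partial Y)$. The obstruction class is the pull-back of
the Thom class by any continuous extension of $s$. Hence $\obs(s)$ is a homotopy
invariant. By excision, if an extension has finitely many zeros, all over
$X_\reg$, then $\obs(s)$ is the sum of their Poincar\'e--Hopf indices.

Write $\overline{\grad}\,F=(\overline{\partial F/\partial x_j})_j$. Its
orthogonal projection $\zeta_W$ onto the tangent spaces of a stratum $W$
satisfies $\d F(\zeta_W)=\|\zeta_W\|^2>0$ away from $x_0$. The gradient field
$v=\grad_Xf$ is the continuous stratified field obtained by gluing the $\zeta_W$:
each is extended to a thin tube around $W$, where $\re\d F$ stays positive on it,
and one takes convex combinations. Therefore
\begin{equation}\label{eq:v}
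\re\d F(v)>0\quad\text{on } X\cap S .
\end{equation}
This inequality determines $v$ on $X\cap S$ up to stratified homotopy, and it is
all that we use about $v$. By definition, $\Eu_f(X,x_0)=\obs(v)$.

\begin{theorem}[Seade--Tib\u ar--Verjovsky]\label{t:main}
Let $G$ be any Morsification of $f$, and let $\alpha$ be the number of its Morse
points on $X_\reg\cap B$. Then
\[ \Eu_f(X,x_0)=(-1)^d\,\alpha . \]
\end{theorem}

\begin{proof}
Let $s_G(x,T)$ be the orthogonal projection of $\overline{\grad}\,G(x)$ onto $T$.
This is a continuous section of $\widetilde T$ over all of $Y$. For $w\in T$ we
have $\d G_x(w)=\langle w,s_G(x,T)\rangle$. So $s_G(x,T)=0$ exactly when $\d G_x$
vanishes on $T$, and $\d G(s_G)=\|s_G\|^2>0$ everywhere else.

\smallskip\noindent\emph{The boundary.}
Since $X\cap S$ is compact and $G$ is close to $F$, (\ref{eq:v}) gives
$\re\d G(v)>0$ on $\partial Y$. In particular $\d G_x$ does not vanish on $T$
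there, so $\d G(s_G)>0$ as well. Thus $\re\d G$ is positive on $(1-t)v+ts_G$ for
$0\le t\le1$. This homotopy has no zero on $\partial Y$, and therefore
$\Eu_f(X,x_0)=\obs(s_G)$.

\smallskip\noindent\emph{The zeros.}
Suppose that $\d G_x$ vanishes on $T$. Then $x$ is critical, by Whitney's
condition (a). The plane $T$ is a limit of tangent spaces to a $d$-dimensional
stratum, and by (ii) this is the stratum of $x$. So $x\in X_\reg$, and it is a
Morse point by (i). Conversely, $s_G$ vanishes at every Morse point on $X_\reg$.
Hence $s_G$ has exactly $\alpha$ zeros, a finite number because they are isolated
and $Y$ is compact.

\smallskip\noindent\emph{The indices.}
At such a zero, choose holomorphic coordinates on $X_\reg$ in which
$G=c+\sum z_j^2$. For $z\ne0$, $\d G$ is positive both on $s_G$ and on
$\sum\bar z_j\,\partial/\partial z_j$, so again a segment joins them without
zeros. The index of $s_G$ is thus the degree of $z\mapsto\bar z$ on $\bC^d$,
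which is $(-1)^d$. Summing gives $\obs(s_G)=(-1)^d\alpha$.
\end{proof}

\begin{remark}\label{r:weak}
The theorem shows that $\alpha$ does not depend on $G$. The first step of the
proof also applies to $G=F$ and gives $\Eu_f(X,x_0)=\obs(s_F)$. The other two
steps use only the following property of $G$:
\begin{quote}
$(*)$\quad if $(x,T)\in Y$ and $\d G_x$ vanishes on $T$, then $x$ lies in
$X_\reg$ and is a nondegenerate critical point of $G_{|X_\reg}$.
\end{quote}
So $G$ may have degenerate critical points on the singular strata.
\end{remark}

\begin{remark}\label{r:exist}
The existence of Morsifications is classical (see \cite{GM}, \cite{Le1}, and
compare \cite[Proposition 1]{EG2}). For completeness, here is the argument. The
triples $(x,T,a)\in\widetilde X\times(\bC^N)^*$ with $a_{|T}=(\d F_x)_{|T}$ form
an affine bundle of rank $N-d$ over $\widetilde X$. Its part over $X_\sing$ has
dimension $<N$, because $\nu^{-1}(X_\sing)$ is a nowhere dense analytic subset of
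$\widetilde X$. Its part over $X_\reg$ is an $N$-dimensional manifold, on which
the projection to $(\bC^N)^*$ is singular exactly when $x$ is a degenerate
critical point of $(F-a)_{|X_\reg}$. By Sard's theorem, $F-a$ satisfies $(*)$ for
almost every $a$. The same argument, with $(\overline W,W)$ in place of
$(X,X_\reg)$ for each stratum $W$, shows that $F-a$ is stratified Morse for
almost every $a$.
\end{remark}

\section{Milnor numbers}\label{s:milnor}

\subsection{L\^e's Milnor number}
We use two standard results. The first is Thom's first isotopy lemma \cite{GM}: a
proper map from a Whitney stratified set to a manifold, submersive on every
stratum, is a locally trivial stratified fibration. The second is L\^e's
description of the Milnor tube \cite{Le1,Le2}. For $B$ small and a much smaller
disk $D=\{|t|\le\eta\}$, the sphere $S$ is transverse to the strata, $f$ is a
submersion over $D$ on their intersections with $S$, and
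$E_f=X\cap B\cap f^{-1}(D)$ is contractible. The Milnor fiber is
$M_f=E_f\cap f^{-1}(\eta)$.

When the reduced homology of $M_f$ is concentrated in degree $d-1$, its rank is
L\^e's Milnor number $\mu(f)$. This is the case if $X$ is a complete intersection
\cite{Le2}.

\begin{proposition}\label{p:ineq}
For every $X$ one has $\rank\widetilde H_{d-1}(M_f)\ge(-1)^d\Eu_f(X,x_0)$. In
particular, $\mu(f)\ge(-1)^d\Eu_f(X,x_0)$ whenever $\mu(f)$ is defined.
\end{proposition}

\begin{proof}
We use the classical additivity of vanishing homology (see
\cite[Appendix]{Br}, and \cite{Si,Za} for singular spaces). Let $G$ be a
Morsification, and define $E_G$ and $M_G$ with the same $B$ and $D$. The
transversality conditions along $S$ and over $\partial D$ are open, by
compactness and Whitney's condition (a). So they hold for all $(1-t)F+tG$,
$0\le t\le1$, and the isotopy lemma gives $(E_f,M_f)\cong(E_G,M_G)$. Thus
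$\widetilde H_{d-1}(M_f)\cong H_d(E_G,M_G)$.

The critical points $p$ of $G$ are finite in number and their values lie in the
interior of $D$. Choose disjoint Milnor balls $B_p$ around them. Around the
critical values $c$ choose disjoint, much smaller disks $D_c$, and join points
$b_c\in\partial D_c$ to $\eta$ by arcs which meet only at $\eta$ and otherwise
avoid the disks. Then $D$ retracts by deformation onto the union of the disks and
arcs. By the isotopy lemma, $G\colon E_G\to D$ is a fibration away from the
critical values, and outside the balls $B_p$ it is a trivial fibration over each
$D_c$. Homotopy lifting and two excisions give, with preimages taken in $E_G$,
\begin{align*}
H_d(E_G,M_G)&\cong\bigoplus_c H_d\bigl(G^{-1}(D_c),G^{-1}(b_c)\bigr)\\
&\cong\bigoplus_p H_d\bigl(B_p\cap G^{-1}(D_{G(p)}),\,
B_p\cap G^{-1}(b_{G(p)})\bigr).
\end{align*}
At a Morse point on $X_\reg$, the last pair consists of a contractible tube and a
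fiber homotopy equivalent to $S^{d-1}$, so it contributes $\bZ$. The rank is
therefore at least $\alpha$, and Theorem \ref{t:main} applies.
\end{proof}

\subsection{The Milnor number given by the GSV-index}
Now let $X=h^{-1}(0)$ be an isolated complete intersection singularity, where
$h\colon(\bC^N,x_0)\to(\bC^{N-d},0)$. Let $X_t=h^{-1}(t)\cap B$ for a small
regular value $t$. Denote by $\mu_\GSV(f)$ the number of critical points of
$F_{|X_t}$, counted with multiplicities. This is the invariant written $\mu_G(f)$
in \cite{STV}; it comes from \cite{Go,MS} for curves and from \cite{IS} in
general. By \cite[Theorem 7.2]{Mi}, the projection of $\overline{\grad}\,F$ onto
$X_t$ has total index $(-1)^d\mu_\GSV(f)$, and this total index is a GSV-index
\cite{GSV}. The L\^e--Greuel formula \cite[Chapter 5]{Lo} states that
\begin{equation}\label{eq:LG}
\mu_\GSV(f)=\mu(f)+\mu(X,x_0).
\end{equation}
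Let $l$ be a general linear function, that is, $l(x_0)=0$ and $\d l$ vanishes on
no plane $T$ with $(x_0,T)\in\widetilde X$.

\begin{proposition}\label{p:icis}
If $(X,x_0)$ is an isolated complete intersection singularity, then
\[ (-1)^d\,\Eu_f(X,x_0)=\mu_\GSV(f)-\mu_\GSV(l)=\mu(f)-\mu(l). \]
\end{proposition}

\begin{proof}
The second equality follows from (\ref{eq:LG}). For the first we compare the two
indices on a shell, in the spirit of \cite[Proposition 4]{EG1}. Since $\nu$ is
proper, we may take $B$ so small that $s_l$ has no zero on $Y$. Take a smaller
concentric ball $B'$ and a continuous field $u$ on $B$ which equals
$\overline{\grad}\,F$ on $S$ and $\overline{\grad}\,l$ on $B'$.

For $t$ near $0$, including $t=0$, the sets
$A_t=h^{-1}(t)\cap(B\setminus\operatorname{int}B')$ form a smooth family of
compact manifolds with boundary. The projection of $u$ onto $A_t$ has no zero on
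$\partial A_t$, so its total index $n$ does not depend on $t$.

The projection of $u$ onto the Nash bundle equals $s_F$ on $\partial Y$ and has
no zero over $B'$. Hence $n=\obs(s_F)=\Eu_f(X,x_0)$, by Remark \ref{r:weak}. For
a regular value $t$, the projection of $u$ onto $X_t$ has total index
$(-1)^d\mu_\GSV(f)$, since this index depends only on the boundary values. The
part inside $B'$ contributes $(-1)^d\mu_\GSV(l)$. Hence
$n=(-1)^d[\mu_\GSV(f)-\mu_\GSV(l)]$.
\end{proof}

\section{Further remarks}

The section $s_G$ is explicit, so one can follow its zeros. The next example
shows why the Morse points on the singular strata are not counted, and why
condition (ii) cannot be dropped.

\begin{example}
Let $X=\{y^2=x^3\}\subset\bC^3$, stratified by the $z$-axis and its complement,
and let $F=y+z^k$ with $k\ge2$. The Nash blow-up is $\bC^2$, with
$\nu(t,z)=(t^2,t^3,z)$, and the plane $T$ is spanned by $(2,3t,0)$ and $(0,0,1)$.
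For $G=F-ax-bz$, the values of $\d G$ on these two vectors are
\[ 3t-2a\qquad\text{and}\qquad kz^{k-1}-b . \]
If $a$ and $b$ are small and nonzero, then $G$ is a Morsification and $s_G$ has
$k-1$ zeros, all with $t\neq0$. Thus $\Eu_f(X,0)=k-1$. The function $G$ has $k-1$
further Morse points on the $z$-axis, but there the first value is $-2a\ne0$, so
$s_G$ does not vanish. Since $\nu$ is a homeomorphism and $f\circ\nu=t^3+z^k$, we
have $\mu(f)=2(k-1)$, and the inequality of Proposition \ref{p:ineq} is strict.

If instead $a=0$ and $b\ne0$, then $G$ still satisfies (i) but not (ii). All the
zeros of $s_G$ now lie over the singular axis, and $G$ has no critical point on
$X_\reg$.
\end{example}

\end{document}
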